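\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\uf}{\mathfrak u}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
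\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Free entropy dimension]{The free entropy dimension of $L^\infty[0,1]$-circular operators with arbitrary variance profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every variance profile, we determine the microstates free entropy dimension of the associated $L^\infty[0,1]$--circular operator in the presence of the diagonal. It depends only on the support of the profile, and it equals the upper bound of Dykema and Tucci minus the von Neumann dimension of an explicit kernel. We evaluate it for all injective upper triangular operators of this kind and for all rotation invariant supports.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's microstates free entropy dimension $\delta_0$ (see \cite{V94}, \cite{V96}) measures the size of the set of matrices whose moments approximate those of given elements of a tracial von Neumann algebra. By the recently announced isomorphism of the free group factors \cite{OA}, it is not determined by the algebra that the elements generate. Its value must therefore be found from the elements themselves.

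Dykema, Jung and Shlyakhtenko \cite{DJS} proved that $\delta_0(T)=2$ for the quasinilpotent DT--operator $T$. This operator belongs to a family constructed by Dykema in \cite{Dy}. Call a function $H\ge0$ on $[0,1]^2$ a \emph{profile} if $\int H(x,y)\,dy$ and $\int H(x,y)\,dx$ are essentially bounded. Each profile gives an $L^\infty[0,1]$--circular operator $Z_H$, which is a limit of Gaussian matrices with variances prescribed by $H$. The operator $T$ corresponds to the indicator function of the upper triangle $\{x<y\}$.

Let $D\in L^\infty[0,1]$ be the function $D(x)=x$, let $S=\supp H=\{H>0\}$, and write $|\cdot|$ for Lebesgue measure. Dykema and Tucci \cite{DT} showed that the free entropy dimension of $Z_H$ in the presence of $D$ always satisfies
\begin{equation}\label{eq:DT}
\delta_0(Z_H:D)\le\min(2,\,1+2|S|).
\end{equation}
Their main theorem gives equality under two hypotheses: $S$ lies in the upper triangle, and for some $r$ the function $H$ equals a positive constant on $\bigcup_{i=1}^r\{\frac{i-1}r\le x<y\le\frac ir\}$. Their proof uses the Brown measure of a perturbation of $T$, and so needs exact copies of $T$ along the diagonal. We know of no later extension of this theorem.

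In this paper both hypotheses are removed. We prove (Theorem~\ref{thm:main}) that for \emph{every} profile $H$,
\begin{equation}\label{eq:main}
\delta_0(Z_H:D)=1+2|S|-\kappa(S).
\end{equation}
Here $\kappa(S)$ is the von Neumann dimension of the kernel of an explicit operator (Definition~\ref{df:kappa}), and it depends only on $S$. In particular, the nonzero values of $H$ play no role. We also bound $\kappa(S)$ by a purely measure theoretic quantity, and this leads to the following closed formulas.
\begin{enumerate}
\item[(a)] If $S$ lies in the upper triangle and $Z_H$ is injective, then $\delta_0(Z_H:D)=1+2|S|$. Injectivity means exactly that $S$ meets every rectangle $B\times F$ with $|B|+|F|>1$ in positive measure. This contains the theorem of \cite{DT}. (Corollary~\ref{cor:tri}.)
\item[(b)] If $S=\{(x,y):y-x\in\Sigma \bmod 1\}$, where $\Sigma\subseteq\R/\mathbb Z$ is any set of positive measure, then equality holds in \eqref{eq:DT}. (Corollary~\ref{cor:circ}.)
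\item[(c)] If $S=\{y>x+\frac1m\}$ for an integer $m\ge2$, then $\delta_0(Z_H:D)=2-\frac2m$ and $\kappa(S)=m^{-2}$. So the correction term is needed even for triangular supports. (Corollary~\ref{cor:nil}.)
\end{enumerate}

The method is to treat the microstates as the image of the algebraic map $(U,A)\mapsto UAU^*$, and to show that the rank of its derivative governs covering numbers from above and from below. Von Neumann dimensions appear in the lower bounds for $\delta_0$ of Shlyakhtenko \cite{Sh}, obtained from free stochastic differential equations, and in the upper bounds of Jung \cite{J2}, obtained from polynomial relations. B\'ezout's theorem was used for upper bounds on free entropy by \c Stefan \cite{St}. Other antecedents are indicated where they are used.

The paper is arranged as follows. In \S\ref{sec:prelim} we recall the operators $Z_H$ (\S\ref{ss:circ}), define $\kappa(S)$ and prove an extremal property of it (\S\ref{ss:rank}), and collect what we need about covering numbers (\S\ref{ss:cov}) and algebraic varieties (\S\ref{ss:alg}). In \S\ref{sec:comp} we prove \eqref{eq:main} and (a)--(c). In \S\ref{sec:concl} we show that $D\in W^*(Z_H)$ when $H$ is the indicator function of a band above the diagonal, which was asked in \cite{DT}, and we state two questions.

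\section{Definitions and preliminaries}\label{sec:prelim}

All von Neumann algebras have separable predual and come with a normal faithful tracial state $\tau$. For a rectangular matrix $X$ over such an algebra, $\rank X$ and $\nul X$ are the values of $\Tr\otimes\tau$ on its range projection and its kernel projection. Their sum is the number of columns of $X$. We write $H^t(x,y)=H(y,x)$, and similarly $S^t$. We let $M_k=M_k(\C)$, with the norm $|A|_2=\tr_k(A^*A)^{1/2}$ given by the normalized trace. When an integer $n$ has been fixed, $I_i=[\frac{i-1}n,\frac in)$.

\subsection{$L^\infty[0,1]$--circular operators}\label{ss:circ}

Let $\Ac=L^\infty[0,1]$, with the Lebesgue trace. An \emph{extension} of $\Ac$ is a von Neumann algebra containing $\Ac$ unitally, with compatible trace. We write $E$ for the trace preserving conditional expectation onto $\Ac$. For a profile $H$, the operator $Z_H$ is the $\Ac$--circular element with covariances
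\[
E(Z_H^*fZ_H)(y)=\int H(x,y)f(x)\,dx,\qquad E(Z_HfZ_H^*)(x)=\int H(x,y)f(y)\,dy.
\]
These determine its $\Ac$--valued $*$--distribution. If $Z'$ is a copy of $Z_H$ that is free from $Z_H$ over $\Ac$, then $iZ'$ and $(\cos t)Z_H+(\sin t)Z'$ are $\Ac$--circular with the same covariances.

We will use the following case of \cite[Theorem 6.5]{Dy}; see also \cite[Theorem 2.2]{DT}. Let $H_n$ be the function whose value $H_n^{ij}$ on $I_i\times I_j$ is the average of $H$ over that square. Then $H_n\to H$ in $L^1$, hence $\sqrt{H_n}\to\sqrt H$ in $L^2$, and the row and column integrals of the $H_n$ are uniformly bounded. If $C$ is a standard circular element that is $*$--free from $\Ac$, then
\begin{equation}\label{eq:Zn}
Z^{(n)}:=\sum_{i,j=1}^n\sqrt{H_n^{ij}}\;1_{I_i}C1_{I_j}\longrightarrow Z_H\quad\text{strongly.}
\end{equation}
In particular $\sup_n\|Z^{(n)}\|<\infty$.

\begin{df}
An element $a$ of an extension of $\Ac$ is \emph{carried by} a Borel set $S\subseteq[0,1]^2$ if there is an integrable $h\ge0$, vanishing off $S$, such that
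\[
\|fag\|_2^2=\iint|f(x)|^2|g(y)|^2h(x,y)\,dx\,dy\qquad(f,g\in\Ac).
\]
\end{df}

For example, $Z_H$ is carried by $\supp H$, with $h=H$. If $\Nc$ is another von Neumann algebra and $u,v\in\Ac\vt\Nc=L^\infty([0,1];\Nc)$, then
\begin{equation}\label{eq:norm}
\|u(a\otimes1)v\|_2^2=\iint\|u(x)v(y)\|_2^2\,h(x,y)\,dx\,dy.
\end{equation}
Indeed, for step functions this follows from the orthogonality of the elements $1_{I_i}a1_{I_j}$, and the general case follows by bounded approximation.

\subsection{A rank attached to the support}\label{ss:rank}

The next lemma says that $Z_H$ has the smallest possible kernel in any linear pencil of a certain form. It is an operator valued relative of the description of the rank of a pencil in free variables by shrunk subspaces, due to Mai, Speicher and Yin \cite{MSY}; see also \cite{ACSY}. The rotation in the proof is the free malleable deformation familiar from Popa's work \cite{Po}.

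Let $\Bc=\Ac\vt\Nc$ and fix $\alpha_1,\alpha_2,\gamma_1,\gamma_2\in\Bc$. For $a$ in an extension of $\Ac$, put $a_1=a\otimes1$, $a_2=a^*\otimes1$ and
\[
L_j(a)=\alpha_ja_j+\gamma_j,\qquad L(a)=\begin{pmatrix}L_1(a)\\L_2(a)\end{pmatrix}.
\]

\begin{lem}\label{lem:pencil}
Let $Z=Z_H$ and let $p$ be the kernel projection of $L(Z)$. Let $e$ be the least projection of $\Bc$ with $e\ge p$, and let $f_j$ be the least projection of $\Bc$ with $(1-f_j)\alpha_jZ_je=0$. Then, for every $a$ carried by $\supp H$,
\[
\nul L(Z)=\tau(e)-\tau(f_1)-\tau(f_2)\le\nul L(a).
\]
\end{lem}

\begin{proof}
Let $\Mc=W^*(\Ac,Z)$ and $\E=E\otimes\mathrm{id}$, so that $e$ is the support of $\E(p)$. We have $(1-f_j)\gamma_jp=(1-f_j)L_j(Z)p=0$. Applying $\E$ gives $(1-f_j)\gamma_je=0$. By \eqref{eq:norm}, for $u,v\in\Bc$ the relation $uZ_jv=0$ implies $ua_jv=0$. Hence $(1-f_j)L_j(a)e=0$. So $L(a)e$ has rank at most $\tau(f_1)+\tau(f_2)$, which proves the inequality.

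The kernel projection of $L(Z)e$ is $1-e+p$. For the equality it therefore suffices to show that the range projection of $L(Z)e$ is all of $\diag(f_1,f_2)$. In other words, given $r_1,r_2\in\Mc\vt\Nc$ with
\[
r_j=r_jf_j,\qquad r_1L_1(Z)e+r_2L_2(Z)e=0,
\]
we must show that $r_1=r_2=0$.

Let $Z'$ be the second copy of $Z$ in $\Mc*_\Ac\Mc$, and let $Z(t)=(\cos t)Z+(\sin t)Z'$. There is a trace preserving embedding $\sigma_t$ of $\Mc\vt\Nc$ into $(\Mc*_\Ac\Mc)\vt\Nc$ that fixes $\Bc$ and sends $Z\otimes1$ to $Z(t)\otimes1$. Approximating $p$ by polynomials shows that $\|\sigma_t(p)-p\|_2\to0$ as $t\to0$. Since $L_j(Z(t))\sigma_t(p)=0$ and $\sigma_t(p)\le e$, we have
\[
\sum_{j=1}^2r_j\bigl(L_j(Z(t))-L_j(Z)\bigr)\sigma_t(p)=0.
\]
Dividing by $t$ and letting $t\to0$ gives $r_1\alpha_1Z'_1p+r_2\alpha_2Z'_2p=0$. The same holds with $iZ'$ in place of $Z'$, so each of the two terms vanishes.

Now $Z'_j$ is free from $\Mc\vt\Nc$ over $\Bc$, and $\E(Z'_j)=0$. Therefore
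\[
0=\|r_j\alpha_jZ'_jp\|_2^2=\tau\bigl(\alpha_j^*\,\E(r_j^*r_j)\,\alpha_jZ'_j\,\E(p)\,(Z'_j)^*\bigr).
\]
Let $s_j\le f_j$ be the support of $\E(r_j^*r_j)$. The last identity gives $s_j\alpha_jZ'_je=0$, and so $s_j\alpha_jZ_je=0$. By minimality of $f_j$ we get $s_j=0$. Thus $r_j=0$.
\end{proof}

Let $\Pc$ and $\Qc$ be extensions of $\Ac$, and let $\Qc^o$ be the opposite algebra. Then $\Pc\vt\Qc^o$ contains $\Ac\vt\Ac=L^\infty([0,1]^2)$. For $a\in\Pc$ and $b\in\Qc$, put $\Delta=a\otimes1-1\otimes b^o$ and
\[
\Phi_S(a,b)=\begin{pmatrix}(1-1_S)\Delta\\(1-1_{S^t})\Delta^*\end{pmatrix},\qquad
\Psi_S(a,b)=\begin{pmatrix}1_S&0&\Delta\\0&1_{S^t}&\Delta^*\end{pmatrix}.
\]
Column operations replace the last column of $\Psi_S$ by $\Phi_S$, after which the three columns have orthogonal ranges. Hence
\begin{equation}\label{eq:PsiPhi}
\rank\Psi_S(a,b)=1+2|S|-\nul\Phi_S(a,b).
\end{equation}

\begin{df}\label{df:kappa}
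For a Borel set $S\subseteq[0,1]^2$, let
\[
\kappa(S)=\nul\Phi_S(Z_{1_S},Z_{1_S}),\qquad d(S)=1+2|S|-\kappa(S).
\]
\end{df}

In the matrix picture, $\kappa(S)$ counts the infinitesimal unitary conjugations of a matrix supported in $S$ that keep it supported in $S$.

\begin{prop}\label{prop:max}
If $a$ and $b$ are carried by $S$, then $\rank\Psi_S(a,b)\le d(S)$. Equality holds when $a=b=Z_H$, for any profile $H$ with support $S$. Moreover, $d(S)\le\min(2,1+2|S|)$, and $d(S)\le d(S')$ whenever $S\subseteq S'$.
\end{prop}

\begin{proof}
Let $\supp H=S$. Lemma~\ref{lem:pencil}, with $\Nc=\Qc^o$, gives $\nul\Phi_S(Z_H,b)\le\nul\Phi_S(a,b)$. The element $Z_H^o$ is $\Ac$--circular with profile $H^t$, and $b^o$ is carried by $S^t$. So the lemma also applies in the second tensor factor, and we obtain
\[
\nul\Phi_S(Z_H,Z_H)\le\nul\Phi_S(Z_H,b)\le\nul\Phi_S(a,b).
\]
Thus the left side is the minimum of $\nul\Phi_S$ over all pairs carried by $S$. It does not depend on $H$, so it equals $\kappa(S)$. The first two assertions now follow from \eqref{eq:PsiPhi}.

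The bound on $d(S)$ holds because $\Psi_S$ has two rows and $\kappa(S)\ge0$. If $S\subseteq S'$, then $Z_H$ is carried by $S'$, and $d(S)\le\rank\Psi_{S'}(Z_H,Z_H)\le d(S')$.
\end{proof}

\subsection{Covering numbers and free entropy dimension}\label{ss:cov}

Let $\Gamma(Z_H:D;m,k,\gamma)$ be the set of $A\in M_k$ for which there is a selfadjoint $B\in M_k$ such that the $*$--moments of $(A,B)$ of order at most $m$ are within $\gamma$ of those of $(Z_H,D)$. This set is invariant under unitary conjugation. Let $K_\eps(X)$ be the least number of $|\cdot|_2$--balls of radius $\eps$ needed to cover $X$, and put
\[
\K_\eps(Z_H:D)=\inf_{m,\gamma}\limsup_{k\to\infty}k^{-2}\log K_\eps\bigl(\Gamma(Z_H:D;m,k,\gamma)\bigr).
\]
Jung's formula (\cite{J1}; see \cite[\S2.3]{DT} for the version in the presence of $D$) states that
\begin{equation}\label{eq:Jung}
\delta_0(Z_H:D)=\limsup_{\eps\to0}\frac{\K_\eps(Z_H:D)}{|\log\eps|}.
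\end{equation}
Microstates are often also required to satisfy an operator norm bound. This makes no difference below, since our lower bound uses uniformly bounded microstates and our upper bound needs no norm restriction.

\subsection{Separated sets in algebraic varieties}\label{ss:alg}

The degree of an algebraic subset of $\C^N$ is the sum of the degrees of its irreducible components. We use two known results.
\begin{enumerate}
\item[(B)] (B\'ezout's inequality; see \cite{He}.) The common zero set of polynomials of degrees $d_1,\dots,d_s\ge1$ has degree at most $d_1\cdots d_s$. In particular it has at most that many isolated points. Passing to the Zariski closure of a linear image does not increase the degree.
\item[(C)] (Chardin \cite{Ch}.) If $W\subseteq\C^N$ is irreducible of dimension $r$, then the restrictions to $W$ of the polynomials of degree at most $\nu$ form a space of dimension at most $\deg W\binom{\nu+r}{r}$.
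\end{enumerate}

Covering numbers of real varieties have been much studied; see \cite{ZK} and the references there. We need a bound whose constant is only exponential in $N$, so we give a proof. Hilbert functions are used in a related way, to bound ranks of kernel matrices, in \cite{AP}. For $0<\eps\le1$, put $\mu(\eps)=\lceil\eps^{-1}\log_2(6/\eps)\rceil$.

\begin{lem}\label{lem:var}
Let $W\subseteq\C^N$ be irreducible of dimension $r$. Let $X\subseteq W\cap\R^N$ be a subset of the closed Euclidean unit ball whose points are at mutual distance at least $\eps$. Then
\[
\#X\le e^N\,(3\mu(\eps))^r\deg W.
\]
\end{lem}

\begin{proof}
Comparing volumes gives $\#X\le(3/\eps)^N$. Let $m=N\mu(\eps)$, let $T_m$ be the Chebyshev polynomial of degree $m$, and put $q(t)=T_m(1+(\eps^2-t)/2)$. Then $|q|\le1$ on $[\eps^2,4]$, while
\[
q(0)\ge\tfrac12(1+\eps)^m\ge\tfrac12\,2^{\eps m}\ge(3/\eps)^N\ge\#X.
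\]
So the matrix $\bigl(q(\|u-v\|^2)\bigr)_{u,v\in X}$ is strictly diagonally dominant, hence invertible. It follows that the polynomials $z\mapsto q(\sum_i(z_i-v_i)^2)$, for $v\in X$, are linearly independent on $W$. They have degree $2m$. The result follows from (C), because
\[
\binom{2m+r}{r}\le\frac{(3\mu(\eps)N)^r}{r!}\le e^N(3\mu(\eps))^r.\qedhere
\]
\end{proof}

\section{Free entropy dimension computations}\label{sec:comp}

Throughout this section, $H$ is a profile and $S$ is a Borel representative of its support. Our main result is the following.

\begin{teo}\label{thm:main}
For every profile $H$,
\[
\delta_0(Z_H:D)=d(S)=1+2|S|-\kappa(S),
\]
and the upper limit in \eqref{eq:Jung} is a limit.
\end{teo}

The two inequalities are Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
We have $\liminf_{\eps\to0}\K_\eps(Z_H:D)/|\log\eps|\ge d(S)$.
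\end{prop}

\begin{proof}
Let $\uf_k\subseteq M_k$ be the skew-adjoint matrices. We regard $M_k$ and $\uf_k$ as real Euclidean spaces, of dimensions $2k^2$ and $k^2$, with the norm $k|\cdot|_2$. All volumes refer to this norm. Since $x^s/\Gamma(s+1)\le e^x$ for $x,s\ge0$, a Euclidean ball of radius $tk$ and dimension $j$ has volume
\begin{equation}\label{eq:ball}
\frac{t^j(\pi k^2)^{j/2}}{\Gamma(j/2+1)}\le t^je^{\pi k^2}.
\end{equation}

\emph{Step 1: a family of microstates.}
For $k$ a multiple of $n$, divide matrices in $M_k$ into $n\times n$ equal blocks. Let $w_n:M_k\to M_k$ multiply the $(i,j)$ block by $(H_n^{ij})^{1/2}$. Let $D_k=\diag(\frac1k,\frac2k,\dots,1)$, and let $g\in M_k$ be random with density $\pi^{-k^2}\exp(-k^2|g|_2^2)$.

Fix $n$ and let $k\to\infty$. By asymptotic freeness \cite{V91}, the $*$--moments of $(w_ng,D_k)$ converge in probability to those of $(Z^{(n)},D)$. Also $\|w_ng\|\to\|Z^{(n)}\|$ in probability, by the theorem of Haagerup and Thorbj\o rnsen \cite{HT} that norms of matrix coefficient polynomials in independent GUE matrices converge to their free limits.

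Put $R=1+\sup_n\|Z^{(n)}\|$. We may thus choose an increasing sequence of sizes $k=k(n)$ and compact sets $\Omega_n\subseteq M_k$ of probability at least $1/2$, such that every $g\in\Omega_n$ satisfies
\[
|g|_2\le2,\qquad\|w_ng\|\le R,
\]
and the $*$--moments of $(w_ng,D_k)$ of order at most $n$ are within $1/n$ of those of $(Z^{(n)},D)$. By \eqref{eq:Zn},
\begin{equation}\label{eq:conv}
(w_ng,D_k)\to(Z_H,D)\text{ in $*$--moments, uniformly over }g\in\Omega_n.
\end{equation}

The density of $g$ is at most $1$, so $\vol\Omega_n\ge1/2$. The probability density $\exp(-\pi k^2|X|_2^2)$ on $\uf_k$ is also at most $1$, and under it $\|X\|\to\sqrt{2/\pi}<1$ in probability. Hence, for large $n$, the set
\[
\Lambda=\Omega_n\times\{X\in\uf_k:\|X\|\le1\}
\]
has volume at least $1/4$. It lies in the ball of radius $3k$. Define
\[
\Fc:M_k\oplus\uf_k\to M_k,\qquad\Fc(g,X)=U(w_ng)U^*,\quad U=(1+X)(1-X)^{-1}.
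\]
Given $m$ and $\gamma$, we have $\Fc(\Lambda)\subseteq\Gamma(Z_H:D;m,k,\gamma)$ for all large $n$. This already settles the case $d(S)=0$. From now on, fix $s$ with $0<s<d(S)$, and put $r=\lfloor sk^2\rfloor$.

\emph{Step 2: singular values of the derivative.}
We claim that there is $\theta>0$ such that, for all large $n$, the derivative of $\Fc$ at every point of $\Lambda$ has at least $r$ singular values that are $\ge\theta$.

With $A=w_ng$, the derivative sends $(\dot g,\dot X)$ to $UJ(\dot g,Y)U^*$, where
\[
J(\dot g,Y)=w_n\dot g-[A,Y],\qquad Y=2(1+X)^{-1}\dot X(1-X)^{-1}.
\]
Since $\|1\pm X\|\le\sqrt2$, the bijection $\dot X\mapsto Y$ of $\uf_k$ satisfies $|Y|_2\ge|\dot X|_2$. So it suffices to prove the claim for $J$.

Identify the complexification of $\uf_k$ with $M_k$. Identify the complexification of $M_k$ with $M_k\oplus M_k$ by means of $V\mapsto2^{-1/2}(V,V^*)$. Write $\Delta_A=[A,\cdot\,]$, and let $H_n$ and $H_n^t$ act on $M_k$ by blockwise multiplication. As $[A,Y]^*=[A^*,Y]$ for $Y\in\uf_k$, the complexification of $JJ^*$ is
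\[
\begin{pmatrix}H_n&0\\0&H_n^t\end{pmatrix}+\frac12\begin{pmatrix}\Delta_A\\\Delta_A^*\end{pmatrix}\begin{pmatrix}\Delta_A\\\Delta_A^*\end{pmatrix}^{\!*}.
\]
It dominates the operator $\Theta_n$ obtained by replacing $H_n$ with $h_n=\min(H_n,1)$. Put $h=\min(H,1)$, $\Delta=Z_H\otimes1-1\otimes Z_H^o$ and
\[
\Theta=\begin{pmatrix}h&0\\0&h^t\end{pmatrix}+\frac12\begin{pmatrix}\Delta\\\Delta^*\end{pmatrix}\begin{pmatrix}\Delta\\\Delta^*\end{pmatrix}^{\!*}.
\]

The operators $\Theta_n$ are uniformly bounded, and $k^{-2}\Tr(\Theta_n^j)\to(\Tr\otimes\tau)(\Theta^j)$ for each $j$, uniformly over $\Omega_n$. To see this, approximate $h$ in $L^2$ by a polynomial $q$ with $|q|\le2$ on $[0,1]^2$. In $\operatorname{End}(M_k)=M_k\otimes M_k^o$, the normalized Hilbert--Schmidt distance from $h_n$ to $q(D_k\otimes1,1\otimes D_k^o)$ tends to $\|h-q\|_{L^2}$, and likewise for the transposes. Once these replacements are made, the convergence follows from \eqref{eq:conv}.

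The kernel of $\Theta$ equals that of $\Psi_S(Z_H,Z_H)^*$. So $\rank\Theta=d(S)$, by Proposition~\ref{prop:max}. Choose $\theta>0$ such that $(\Tr\otimes\tau)(1_{(\theta^2,\infty)}(\Theta))>s$. The claim follows from the weak convergence of the spectral measures.

\emph{Step 3: the volume of a projection of the image.}
Below, $c_1,c_2,c_3$ are positive absolute constants. Fix real orthonormal coordinates in the domain and range of $\Fc$.

By the Cauchy--Binet formula, the sum of the squares of the $r\times r$ minors of $d\Fc$ is the $r$th elementary symmetric function of the squared singular values. On $\Lambda$ it is therefore at least $\theta^{2r}$. There are at most $2^{5k^2}$ minors. So one fixed minor has modulus at least $2^{-5k^2}\theta^r$ on a compact set $\Lambda'\subseteq\Lambda$ of volume at least $2^{-5k^2}/4$.

This minor involves $r$ of the domain coordinates. By Fubini's theorem and \eqref{eq:ball}, we can fix the other domain coordinates so that the resulting slice $\Lambda''\subseteq\R^r$ of $\Lambda'$ has volume at least $c_1^{k^2}$. Let $\phi:\R^r\to\R^r$ be the restriction of $\Fc$ to this affine subspace, followed by the projection onto the $r$ range coordinates of the minor. Then
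\[
|\det d\phi|\ge2^{-5k^2}\theta^r\quad\text{on }\Lambda''.
\]

Each $v\in\R^r$ has at most $36^{k^2}$ preimages in $\Lambda''$. Indeed, adjoin the $2k^2$ real coordinates of $U\in M_k$ as new unknowns. The equation $\phi=v$ becomes a square polynomial system. It consists of the $2k^2$ quadratic equations $U(1-X)=1+X$, and of $r$ equations of degree at most $3$ that prescribe coordinates of $U(w_ng)U^*$. The derivative of the first group with respect to $U$ is invertible, and the Schur complement of this block in the Jacobian matrix is $d\phi$. So preimages in $\Lambda''$ give nonsingular, hence isolated, complex solutions. By (B) there are at most $2^{2k^2}3^r\le36^{k^2}$ of these.

The area formula now gives
\[
\vol\phi(\Lambda'')\ge36^{-k^2}\int_{\Lambda''}|\det d\phi|\ge c_2^{k^2}\theta^r.
\]
A cover of $\Fc(\Lambda)$ by $|\cdot|_2$--balls of radius $\eps$ projects to a cover of $\phi(\Lambda'')$ by Euclidean balls of radius $\eps k$. By \eqref{eq:ball},
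\[
K_\eps(\Fc(\Lambda))\ge c_3^{k^2}(\theta/\eps)^r.
\]
Hence $\K_\eps(Z_H:D)\ge\log c_3+s\log(\theta/\eps)$. As $\theta$ does not depend on $\eps$, we finish by letting $\eps\to0$ and then $s\to d(S)$.
\end{proof}

\subsection{The upper bound}

For $G\subseteq\{1,\dots,n\}^2$, let $\widehat G=\bigcup_{(i,j)\in G}I_i\times I_j$. Let $V_G\subseteq M_{nl}=M_n\otimes M_l$ be the space of matrices whose $(i,j)$ block vanishes for all $(i,j)\notin G$, and let $V_G^*$ be the space of their adjoints. For $A,B\in M_{nl}$, consider the complex subspace
\[
\Tc(G,G';A,B)=(V_G\oplus V_{G'}^*)+\{(AX-XB,\;A^*X-XB^*):X\in M_{nl}\}
\]
of $M_{nl}\oplus M_{nl}$.

We need to approximate $S$ by a block pattern without increasing the rank. Approximation in measure is not enough: by the theorem of \cite{DT}, arbitrarily thin bands give dimension at least $1$, whereas $d(\emptyset)=0$. We choose the pattern by random sampling instead.

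\begin{lem}\label{lem:sample}
For every $\eta>0$ there are $n$ and $G\subseteq\{1,\dots,n\}^2$ such that $\iint_{S\setminus\widehat G}H<\eta$ and
\[
\dim\Tc(G,G;A,A)\le(d(S)+\eta)(nl)^2
\]
for all $l\ge1$ and all $A\in V_G\subseteq M_{nl}$.
\end{lem}

\begin{proof}
Give $\Pi=I_1\times\dots\times I_n$ the uniform probability measure, and let $x,y\in\Pi$ be independent random points. Put
\[
G_{x,y}=\{(i,j):(x_i,y_j)\in S\},\qquad G_x=\{(i,j):i\ne j,\ (x_i,x_j)\in S\},
\]
and
\[
d_l(x,y)=(nl)^{-2}\max\{\dim\Tc(G_{x,y},G_{y,x};A,B):A\in V_{G_x},\ B\in V_{G_y}\}.
\]

We first show that the mean of $d_l$ is at most $d(S)$. For $A_0,B_0\in M_{nl}$, let $a(x)$ and $b(y)$ be their orthogonal projections onto $V_{G_x}$ and $V_{G_y}$. Only finitely many quadruples $(G_{x,y},G_{y,x},G_x,G_y)$ occur. For each of them, $(a(x),b(y))$ attains the maximum for an open dense set of pairs $(A_0,B_0)$. Fix a pair that works for all of them.

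The algebra $\Pc=L^\infty(\Pi;M_{nl})$ is an extension of $\Ac$ under the embedding
\[
f\mapsto\diag(f(x_1),\dots,f(x_n))\otimes1_l.
\]
The elements $a,b\in\Pc$ are carried by $S$. Indeed, $(x_i,x_j)$ is uniformly distributed on $I_i\times I_j$ for $i\ne j$, so the required density is a constant multiple of $1_S$ on each square. We have $\Pc\vt\Pc^o=L^\infty(\Pi^2;\operatorname{End}(M_{nl}))$, and at the point $(x,y)$ the range of $\Psi_S(a,b)$ is $\Tc(G_{x,y},G_{y,x};a(x),b(y))$. Thus the mean of $d_l$ is $\rank\Psi_S(a,b)$, which is at most $d(S)$ by Proposition~\ref{prop:max}.

Replacing $A,B$ by $A\otimes1_m,B\otimes1_m$ shows that $d_l\le d_{lm}$. So $d_\infty=\sup_ld_l$ is the increasing limit of $d_{l!}$, and its mean is also at most $d(S)\le2$. By Markov's inequality, the event
\begin{equation}\label{eq:event}
d_\infty(x,y)<d(S)+\eta/2
\end{equation}
has probability at least $\eta/(4+\eta)$, whatever the value of $n$.

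Let $s_{ij}=n^2|S\cap(I_i\times I_j)|$. The mean of $|\widehat G_{x,y}\triangle S|$ is $2n^{-2}\sum_{i,j}s_{ij}(1-s_{ij})$. This is twice the squared $L^2$ distance from $1_S$ to its block average, so it tends to $0$ as $n\to\infty$. The mean of $|\widehat G_x\triangle S|$ exceeds it by at most $1/n$. Taking $n$ large, we can therefore find $(x,y)$ satisfying \eqref{eq:event} for which $\widehat G_x$, $\widehat G_y$, $\widehat G_{x,y}$ and $\widehat G_{y,x}$ are all as close to $S$ in measure as we please. With $G=G_x\cap G_y$, we can thus arrange that
\[
\iint_{S\setminus\widehat G}H<\eta,\qquad|\widehat G\setminus\widehat G_{x,y}|+|\widehat G\setminus\widehat G_{y,x}|<\eta/2.
\]
Any $A\in V_G$ lies in both $V_{G_x}$ and $V_{G_y}$. Hence
\[
(nl)^{-2}\dim\Tc(G,G;A,A)\le d_l(x,y)+\eta/2<d(S)+\eta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
We have $\limsup_{\eps\to0}\K_\eps(Z_H:D)/|\log\eps|\le d(S)$.
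\end{prop}

\begin{proof}
Fix $0<\eps<1$, and take $n$ and $G$ from Lemma~\ref{lem:sample} with $\eta=\eps^2$. For $k'=nl$, let $W\subseteq M_{k'}\oplus M_{k'}$ be the Zariski closure of the image of the map
\[
GL_{k'}\times V_G\times V_G^*\ni(u,A,B)\mapsto(uAu^{-1},uBu^{-1}).
\]
It is an irreducible cone, and its dimension is the maximal rank of the derivative of this map. That rank does not depend on $u$, and when $B=A^*$ it equals $\dim\Tc(G,G;A,A)$. The pairs $(A,A^*)$ make up a real form of $V_G\oplus V_G^*$, so they are Zariski dense in it. Therefore
\begin{equation}\label{eq:dimW}
\dim W\le(d(S)+\eps^2)k'^2.
\end{equation}
Moreover, $W$ is the closure of a linear image of the set of $(u,u',A,B,Y,Y')$, with $A\in V_G$ and $B\in V_G^*$, that satisfy
\[
uu'=1,\qquad Y=uAu',\qquad Y'=uBu'.
\]
These are $3k'^2$ equations of degree at most $3$, so (B) gives $\deg W\le27^{k'^2}$.

Identify $Y\in M_{k'}$ with $(Y,Y^*)$. This realizes the real Euclidean space $(M_{k'},|\cdot|_2)$ as $\R^N\subseteq\C^N$, with $N=2k'^2$. All unitary conjugates of elements of $V_G$ then lie in $W\cap\R^N$.

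Next, as in the proof of \eqref{eq:DT} in \cite{DT}, we move microstates close to the pattern. For any $k$, let $P_i\in M_k$ be the projection onto the coordinates $\nu$ with $(\nu-1)/k\in I_i$. Consider a sequence of microstates $(A,B)$ for $(Z_H,D)$ with $m,k\to\infty$ and $\gamma\to0$, conjugated so that $B$ is diagonal with increasing entries. The quantile functions of $B$ converge to $D$ in every $L^p$ with $p<\infty$. So for each polynomial $q$, the normalized Schatten $4$--norm of $P_i-q(B)$ tends to $\|1_{I_i}-q\|_{L^4}$. By H\"older's inequality and convergence of moments,
\[
|P_iAP_j|_2^2=\tr_k(A^*P_iAP_j)\longrightarrow\iint_{I_i\times I_j}H.
\]

Put $R_0=\|Z_H\|_2+1$. It follows that there are $m$ and $\gamma$ such that, for all large $k$, each element of $\Gamma=\Gamma(Z_H:D;m,k,\gamma)$ is within $2\eps$ of a unitary conjugate of a matrix $A'$ with
\[
|A'|_2\le R_0,\qquad P_iA'P_j=0\quad\text{for }(i,j)\notin G.
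\]

Let $l=\lceil k/n\rceil$ and $k'=nl$, so that $k'/k\to1$. Each $P_i$ has rank at most $l$. Padding the blocks with zeros embeds $M_k$ in $M_{k'}$, and takes the unitary conjugates just described into $W\cap\R^N$. It multiplies distances by $\sqrt{k/k'}$, which lies in $[\frac12,1]$ for large $k$.

A maximal $6\eps$--separated subset of $\Gamma$ thus yields an $\eps$--separated subset of $W\cap\R^N$ of the same cardinality, contained in the ball of radius $R_0$. Rescaling and applying Lemma~\ref{lem:var} and \eqref{eq:dimW}, we get
\[
\K_{6\eps}(Z_H:D)\le2+\log27+(d(S)+\eps^2)\log\bigl(3\mu(\eps/R_0)\bigr).
\]
Since $\log\mu(\eps/R_0)/|\log\eps|\to1$ as $\eps\to0$, the proposition follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Explicit values}

For $y\in[0,1]$ and a Borel set $F\subseteq[0,1]$, put
\begin{align*}
N^-(y)&=\{x:(x,y)\in S\},&N^-(F)&=\{x:|F\cap N^+(x)|>0\},\\
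N^+(y)&=\{x:(y,x)\in S\},&N^+(F)&=\{x:|F\cap N^-(x)|>0\}.
\end{align*}
These are the sets of predecessors and successors when $S$ is viewed as a directed graph. The next lemma is a continuous form of the Frobenius--K\"onig theorem.

\begin{lem}\label{lem:Konig}
For Borel sets $B_1,B_2\subseteq[0,1]$,
\[
\nul\begin{pmatrix}1_{B_1}Z_H\\1_{B_2}Z_H^*\end{pmatrix}=\max_F\bigl(|F|-|B_1\cap N^-(F)|-|B_2\cap N^+(F)|\bigr).
\]
\end{lem}

\begin{proof}
We have $1_BZ_H1_F=0$ exactly when $|B\cap N^-(F)|=0$, and $1_BZ_H^*1_F=0$ exactly when $|B\cap N^+(F)|=0$. So the column, multiplied on the right by $1_F$, has rank at most $|B_1\cap N^-(F)|+|B_2\cap N^+(F)|$. This gives the inequality $\ge$. Lemma~\ref{lem:pencil}, with $\Nc=\C$, $\alpha_j=1_{B_j}$ and $\gamma_j=0$, gives equality for the set $F$ with $1_F=e$.
\end{proof}

\begin{teo}\label{thm:def}
We have $\kappa(S)\le\int_0^1\beta(y)\,dy$, where
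\[
\beta(y)=\max_F\bigl(|F|-|N^-(F)\setminus N^-(y)|-|N^+(F)\setminus N^+(y)|\bigr).
\]
\end{teo}

\begin{proof}
The element $0\in\Ac$ is carried by $S$. So $\kappa(S)\le\nul\Phi_S(Z_H,0)$, by Proposition~\ref{prop:max} and \eqref{eq:PsiPhi}. As the second tensor factor is now $\Ac$, the operator $\Phi_S(Z_H,0)$ is a direct integral over $y\in[0,1]$. Its fibre at $y$ is the column in Lemma~\ref{lem:Konig}, with $B_1$ and $B_2$ the complements of $N^-(y)$ and $N^+(y)$. The nullity of this fibre is $\beta(y)$.
\end{proof}

Consider the condition
\begin{equation}\label{eq:Hall}
|S\cap(B\times F)|>0\quad\text{whenever }|B|+|F|>1.
\end{equation}
It is equivalent to $|N^-(F)|\ge|F|$ for all $F$, and also to $|N^+(F)|\ge|F|$ for all $F$. By Lemma~\ref{lem:Konig} with $B_1=[0,1]$ and $B_2=\emptyset$, it holds if and only if $Z_H$ is injective.

\begin{cor}\label{cor:tri}
If $S\subseteq\{x<y\}$ and \eqref{eq:Hall} holds, then $\delta_0(Z_H:D)=1+2|S|$.
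\end{cor}

\begin{proof}
Fix $y$ and $F$, and let $F'=F\cap(y,1]$. By triangularity, $N^-([0,y]\cup F')\subseteq[0,y]\cup N^-(F')$. So \eqref{eq:Hall} gives $|N^-(F')\setminus[0,y]|\ge|F'|$. Since $N^-(y)\subseteq[0,y]$, we get
\[
|N^-(F)\setminus N^-(y)|\ge|F\cap(y,1]|.
\]
Symmetrically, $|N^+(F)\setminus N^+(y)|\ge|F\cap[0,y)|$. Hence $\beta(y)=0$, and so $\kappa(S)=0$.
\end{proof}

\begin{obs}\label{rem:dens}
Condition \eqref{eq:Hall} holds if, for almost every $x$, the set $N^+(x)$ has positive upper density at $x$. Indeed, almost every density point of $F$ then lies in $N^-(F)$. This covers the profiles in the main theorem of \cite{DT}.

The condition also holds for $S=\{y-x\in\Sigma\}$ whenever $\Sigma\subseteq(0,1)$ meets every interval $(0,t)$ in positive measure. This is because $|(B+t)\cap F|\ge|B|+|F|-1-t$. Such a support may be nowhere dense.

Finally, $d$ is monotone and equals $2$ on the upper triangle. So $\delta_0(Z_H)=\delta_0(Z_H:D)=2$ for every profile that is positive almost everywhere above the diagonal.
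\end{obs}

\begin{cor}\label{cor:circ}
Let $\Sigma\subseteq\R/\mathbb Z$ have positive measure, and suppose that $S=\{(x,y):y-x\in\Sigma\bmod1\}$. Then $\delta_0(Z_H:D)=\min(2,\,1+2|\Sigma|)$.
\end{cor}

\begin{proof}
Let $|F|>0$. The set $N^\pm(F)$ contains $u\pm v$ whenever $u$ is a density point of $F$ and $v$ is a density point of $\Sigma$. The Raikov--Kneser inequality \cite{Kn} states that $|K+K'|\ge\min(1,|K|+|K'|)$ for nonempty compact sets $K,K'\subseteq\R/\mathbb Z$. By inner regularity, $|N^\pm(F)|\ge\min(1,|F|+|\Sigma|)$. Since $|N^\pm(y)|=|\Sigma|$, we get
\[
\beta(y)\le\max_{0\le t\le1}\bigl(t-2\min(1-|\Sigma|,t)\bigr)=\max(0,\,2|\Sigma|-1).
\]
Thus $d(S)\ge\min(2,1+2|\Sigma|)$. The reverse inequality is in Proposition~\ref{prop:max}.
\end{proof}

\begin{cor}\label{cor:nil}
Let $m\ge2$ and $I_i=[\frac{i-1}m,\frac im)$. Put $S_0=\{y>x+\frac1m\}$ and $S_1=\bigcup_{i<j}I_i\times I_j$. If $S_0\subseteq S\subseteq S_1$ up to null sets, then $\delta_0(Z_H:D)=2-\frac2m$.
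\end{cor}

\begin{proof}
Put $\alpha=1/m$. By monotonicity, it suffices to show that $d(S_0)\ge2-2\alpha\ge d(S_1)$.

For the support $S_0$, let $|F|>0$ and $t=\operatorname{ess\,sup}F$. Then
\[
|N^-(F)\setminus N^-(y)|=(t-\max(y,\alpha))_+\ge|F\cap[y,1]|-(\alpha-y)_+.
\]
Together with the symmetric estimate, this gives $\beta(y)\le(\alpha-y)_++(y-1+\alpha)_+$. So $\kappa(S_0)\le\alpha^2$, and $d(S_0)\ge1+(1-\alpha)^2-\alpha^2=2-2\alpha$.

For $S_1$, let $Z=Z_{1_{S_1}}$, $p_i=1_{I_i}$ and $\xi=\sum_ip_i\otimes p_i$. With $\Delta=Z\otimes1-1\otimes Z^o$, we have
\[
\Delta\xi=\sum_{i<j}\bigl(p_iZp_j\otimes p_j-p_i\otimes(p_iZp_j)^o\bigr).
\]
The $(i,j)$ term is fixed under left multiplication by $p_i\otimes p_j$. So $(1-1_{S_1})\Delta\xi=0$, and likewise $(1-1_{S_1^t})\Delta^*\xi=0$. Hence $\kappa(S_1)\ge\tau(\xi)=\alpha$. As $2|S_1|=1-\alpha$, we get $d(S_1)\le2-2\alpha$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:concl}

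One always has $\delta_0(Z_H:D)\le\delta_0(Z_H)$, with equality if $D\in W^*(Z_H)$. In \cite[\S4]{DT} it is asked when $D$ belongs to $W^*(Z_H)$, with a band above the diagonal singled out as a case of interest. For such bands, Dykema \cite{Dy} had shown that nontrivial hyperinvariant subspaces exist.

This case can be settled by localizing a theorem of Dykema and Haagerup \cite[\S2]{DH}. Write $p_t=1_{[0,t]}\in\Ac$. Their theorem states that, for a vector $\xi$ in a normal representation of $W^*(\Ac,T)$ and for $t\in[0,1]$,
\begin{equation}\label{eq:DH}
p_t\xi=\xi\quad\Longleftrightarrow\quad\limsup_{k\to\infty}\frac ke\|T^k\xi\|^{2/k}\le t.
\end{equation}

\begin{prop}
Suppose that $H$ is supported in the upper triangle and equals a positive constant on $\{0<y-x<\alpha\}$, for some $\alpha\in(0,1)$. Then $D\in W^*(Z_H)$ and $\delta_0(Z_H)=1+2|S|$. In particular, if $H$ is the indicator function of this band, then $\delta_0(Z_H)=1+2\alpha-\alpha^2$.
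\end{prop}

\begin{proof}
We may take the constant to be $1$. Let $Z=Z_H$ act on $L^2=L^2(W^*(\Ac,Z))$. By triangularity, each subspace $p_tL^2$ is invariant under $Z$. Suppose that $s<1$ and $p_s\in W^*(Z)$, as is the case for $s=0$. Put $Y=(1-p_s)Z(1-p_s)$, and for $\xi\in(1-p_s)L^2$ let
\[
\rho(\xi)=\limsup_{k\to\infty}\frac ke\|Y^k\xi\|^{2/k}.
\]

For $\xi\ne0$, let $u>s$ be the least number with $p_u\xi=\xi$. Let $I=[\max(s,u-\alpha),u]$ and $q=1_I$. Triangularity gives
\[
qY^k\xi=(qZq)^kq\xi.
\]
After $I$ is mapped affinely onto $[0,1]$, the element $qZq$ is circular over $q\Ac$ with profile $|I|\,1_{\{x<y\}}$. So it is a copy of $|I|^{1/2}T$. By \eqref{eq:DH} and the minimality of $u$,
\[
\rho(\xi)\ge\limsup_{k\to\infty}\frac ke\|(qZq)^kq\xi\|^{2/k}=|I|=\min(u-s,\alpha).
\]
If $u-s\le\alpha$, then $qY^k\xi=Y^k\xi$, and equality holds.

Consequently, for $0<t<\min(\alpha,1-s)$,
\[
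\{\xi\in(1-p_s)L^2:\rho(\xi)\le t\}=(p_{s+t}-p_s)L^2.
\]
The left side is invariant under the commutant of $W^*(Z)$. Hence $p_{s+t}\in W^*(Z)$. Repeating this step gives $p_t\in W^*(Z)$ for all $t$, and so $D\in W^*(Z)$. The value of $\delta_0(Z_H)$ now follows from Corollary~\ref{cor:tri} and Remark~\ref{rem:dens}.
\end{proof}

We leave two questions open. First, $\kappa(S)$ depends only on $S$, but for general $S$ we have expressed it as a von Neumann dimension, and Theorem~\ref{thm:def} is only an inequality. Is there a measure theoretic formula for $\kappa(S)$, in the spirit of Lemma~\ref{lem:Konig}?

Second, Theorem~\ref{thm:main} does not determine $\delta_0(Z_H)$ in general. An example in \cite[\S4]{DT} shows that it can exceed $d(S)$. For a given support $S$, does $\delta_0(Z_H)=d(S)$ hold for a generic profile with that support?

\begin{thebibliography}{99}

\bibitem{AP} J. M. Altschuler and P. A. Parrilo, \emph{Kernel approximation on algebraic varieties}, arXiv:2106.02755.

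\bibitem{ACSY} O. Arizmendi, G. C\'ebron, R. Speicher and S. Yin, \emph{Universality of free random variables: atoms for non-commutative rational functions}, arXiv:2107.11507.

\bibitem{Ch} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem{Dy} K. Dykema, \emph{Hyperinvariant subspaces for some $B$--circular operators}, with an appendix by G. Tucci, Math. Ann. \textbf{333} (2005), 485--523.

\bibitem{DH} K. Dykema and U. Haagerup, \emph{Invariant subspaces of the quasinilpotent DT--operator}, J. Funct. Anal. \textbf{209} (2004), 332--366.

\bibitem{DJS} K. Dykema, K. Jung and D. Shlyakhtenko, \emph{The microstates free entropy dimension of any DT--operator is 2}, Doc. Math. \textbf{10} (2005), 247--261.

\bibitem{DT} K. Dykema and G. Tucci, \emph{The free entropy dimension of some $L^\infty[0,1]$--circular operators}, arXiv:math/0604003.

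\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. \textbf{162} (2005), 711--775.

\bibitem{He} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{J1} K. Jung, \emph{A free entropy dimension lemma}, Pacific J. Math. \textbf{211} (2003), 265--271.

\bibitem{J2} K. Jung, \emph{The rank theorem and $L^2$--invariants in free entropy: global upper bounds}, arXiv:1602.04726.

\bibitem{Kn} M. Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. \textbf{66} (1956), 88--110.

\bibitem{MSY} T. Mai, R. Speicher and S. Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, arXiv:1905.08187.

\bibitem{OA} OpenAI, \emph{An isomorphism of the free group factors}, preprint (2026), github.com/openai/math.

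\bibitem{Po} S. Popa, \emph{On Ozawa's property for free group factors}, Int. Math. Res. Not. (2007), no. 11.

\bibitem{Sh} D. Shlyakhtenko, \emph{Lower estimates on microstates free entropy dimension}, Anal. PDE \textbf{2} (2009), 119--146.

\bibitem{St} M. \c Stefan, \emph{Indecomposability of free group factors over nonprime subfactors and abelian subalgebras}, arXiv:math/0402108.

\bibitem{V91} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. \textbf{104} (1991), 201--220.

\bibitem{V94} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, II}, Invent. Math. \textbf{118} (1994), 411--440.

\bibitem{V96} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory III: the absence of Cartan subalgebras}, Geom. Funct. Anal. \textbf{6} (1996), 172--199.

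\bibitem{ZK} Y. Zhang and J. Kileel, \emph{Covering number of real algebraic varieties and beyond: improved bounds and applications}, arXiv:2311.05116.

\end{thebibliography}

\end{document}
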